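# Finite support characterizes the embedded coadjoint orbits of $\mathrm{Diff}_c(M)\ltimes C_c^\infty(M)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gjertsen and Schmeding proved that one coadjoint orbit of $\mathrm{Diff}_c(M)\ltimes C_c^\infty(M,\mathbb R)$, the cotangent bundle $T^*M$, is embedded in the dual of the Lie algebra, and that Kirillov's induction quantizes it. We decide the embedding question for every orbit. For the orbit of an arbitrary distribution, four properties are equivalent: it is embedded, it is locally closed, it carries a quasi-invariant measure, and the distribution has finite support. It follows that their theorem extends from $M$ to a diffeomorphism orbit $Q$ of scalar distributions exactly when these have finite support. In particular, we prove their $N$-particle conjecture and show that its analogue fails for the orbit of every infinite configuration.

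## 1. Introduction

Let $M$ be a connected $\sigma$-compact manifold without boundary, of dimension $d\ge1$. Put
$$\mathcal D=\mathrm{Diff}_c(M),\quad \mathfrak n=C_c^\infty(M,\mathbb R),\quad G=\mathcal D\ltimes\mathfrak n,\quad \mathfrak g=\mathfrak X_c(M)\ltimes\mathfrak n .$$
We use the conventions of [GS]. The product is $(\phi,f)(\theta,g)=(\phi\theta,\,f+g\circ\phi^{-1})$. The group carries the fine very strong topology, which controls derivatives on locally finite families of compact sets.

Throughout, $\mathfrak a$ denotes one of three $G$-modules: $\mathfrak g$, its ideal $\mathfrak n$, or the quotient $\mathfrak X_c(M)$. In the last two cases, $G$-orbits in the continuous dual $\mathfrak a^*$ are just $\mathcal D$-orbits. A locally convex topology on $\mathfrak a^*$ is *admissible* if it lies between the weak* and strong topologies. A *smooth embedding* is a smooth immersion that is a homeomorphism onto its image. Measures on subsets of $\mathfrak a^*$ are defined on the $\sigma$-algebra generated by the evaluations $\eta\mapsto\langle\eta,Z\rangle$.

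### Previous results

The main theorem of Gjertsen and Schmeding [GS, Theorem 1] says that the coadjoint orbit of $(0,\delta_x)\in\mathfrak g^*$ is symplectomorphic to $T^*M$, that it is smoothly embedded for every admissible topology, and that Kirillov's induction recovers its geometric quantization. In [GS, Section 4] they conjecture the same for $N$-point configurations. They also propose to investigate the other systems in [GoS], which include multipoles and infinite configurations.

Finitely supported moments of diffeomorphism groups, their finite-dimensional orbits and the associated representations go back to Kirillov [Ki]. The $N$-particle and multipole representations were studied in [VGG, GMS, GM]. Many infinite-dimensional orbits have intrinsic Fréchet manifold structures [HV], but this does not describe the topology induced by the dual. For the unitary group of a Hilbert space acting on self-adjoint trace-class operators, the embedded orbits and the closed orbits are those of finite rank [Bo, GKMS].

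By the classical Weil–Mackey theorem, a Polish group that is not locally compact has no quasi-invariant measure. This does not settle the question for homogeneous spaces with large stabilizers: for example, $\mathbb R^{\mathbb N}$ acts transitively on $\mathbb T^{\mathbb N}$ and preserves its Haar measure. Existing constructions, such as [NV], use Shavgulidze's measures [Sh] on enlargements of an orbit. Goldin and Sharp [GoS, Section 3.1] observe that measures on a single orbit generally correspond to finitely many particles.

### New results

**Theorem A.** *Let $\xi\in\mathfrak a^*$ and $\mathcal O=G\xi$, and give $\mathfrak a^*$ any admissible topology. The following are equivalent.*

1. *The support of $\xi$ is finite.*
2. *$\mathcal O$ is a smoothly embedded finite-dimensional manifold, $G$ acts smoothly on it, and the orbit map $G\to\mathcal O$ has smooth local sections.*
3. *The bijection $G/G_\xi\to\mathcal O$ is a homeomorphism.*
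4. *$\mathcal O$ is locally closed in $\mathfrak a^*$.*
5. *$\mathcal O$ carries a nonzero $\sigma$-finite $G$-quasi-invariant measure.*

No regularity is assumed of $\xi$, its support or its stabilizer. The case $\mathfrak a=\mathfrak X_c(M)$ covers all coadjoint orbits of $\mathrm{Diff}_c(M)$ itself.

For $\rho\in\mathfrak n^*$ put
$$Q=\mathcal D\rho,\qquad H=\mathcal D_\rho\ltimes\mathfrak n,\qquad e_\rho(\phi,f)=e^{-2\pi i\langle\rho,f\rangle}.$$
Then $e_\rho$ is a character of $H$, and $G/H=Q$ as $G$-sets. Induction from $H$ requires a quasi-invariant measure on $Q$.

**Theorem B.** *If $\rho$ has infinite support, then the coadjoint orbit of $(0,\rho)$ satisfies neither (3) nor (4) for any admissible topology, and $G/H$ has no nonzero $\sigma$-finite quasi-invariant measure. If $\rho$ has finite support, then the following hold.*

*(a) The moment map $T^*Q\to\mathfrak g^*$ is a smooth embedding for every admissible topology, and a symplectomorphism onto the orbit of $(0,\rho)$.*

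*(b) The subalgebra tangent to $H$ is a real polarization, invariant under the stabilizer of $(0,\rho)$. Let $\lambda$ be a unitary representation of $\pi_0(\mathcal D_\rho)$ on a separable Hilbert space. Then $\pi_{\rho,\lambda}=\mathrm{Ind}_H^G(e_\rho\otimes\lambda)$ is the geometric quantization of $T^*Q$ in the vertical polarization, twisted by the flat bundle associated with $\lambda$.*

*(c) $\mathrm{Hom}_G(\pi_{\rho,\lambda},\pi_{\rho,\lambda'})\cong\mathrm{Hom}(\lambda,\lambda')$. In particular, $\pi_{\rho,\lambda}$ is irreducible if and only if $\lambda$ is. Different orbits $Q$ give disjoint representations.*

The case $\rho=\delta_x$, $\lambda=1$ is [GS, Theorem 1]. The case $\rho=\sum_{j=1}^N\delta_{x_j}$ proves the conjecture. Planck's constant $h$ is restored by replacing $\rho$ with $\rho/h$.

The main work is to prove that each of (3), (4) and (5) forces finite support (Sections 4–6). Once Theorem A is known, Theorem B follows by standard arguments for semidirect products (compare [Ra]).

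## 2. Preliminaries

Write $B_R$ for the open ball of radius $R$ about $0\in\mathbb R^d$. For $g=(\phi,f)$ put $\phi_g=\phi$ and $h_g=f\circ\phi$. We identify $g$ with the diffeomorphism
$$(x,u)\mapsto(\phi_g(x),\,u+h_g(x))$$
of $M\times\mathbb R$. This respects products.

In a chart, the difference $g-g'=(\phi_g-\phi_{g'},h_g-h_{g'})$ is a function of $x$ alone. We put $|g|_{m,R}=\|g-\mathrm{id}\|_{C^m(\overline B_R)}$. Use of this notation includes the requirement that $\phi_g$ map $\overline B_R$ into the chart.

The action on $\mathfrak a^*$ is $\langle g\xi,Z\rangle=\langle\xi,g^*Z\rangle$, where $g^*=\mathrm{Ad}_{g^{-1}}$. Explicitly,
$$g^*(X,a)=\bigl(\phi^*X,\ (a-Xf)\circ\phi\bigr).$$
Thus in a chart, for each of the three modules,
$$g^*Z=A_g\cdot(Z\circ\phi_g).\tag{2.1}$$
The matrix $A_g$ is a smooth function of $(D\phi_g,Dh_g)$, and is the identity for $g=1$. In particular, $\operatorname{supp}(g\xi)=\phi_g(\operatorname{supp}\xi)$.

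Recall that a bounded subset of $\mathfrak a$ has supports in one compact set and is bounded in every $C^k$ norm.

**Lemma 1.** *A distribution on a coordinate ball that is infinitesimally invariant under translations and dilations is zero. Consequently, if an open set $W$ meets $\operatorname{supp}\xi$, there are a vector field $X$ and a section $Z\in\mathfrak a$, both compactly supported in $W$, with*
$$\tfrac{d}{dt}\big|_{t=0}\langle \mathrm{Fl}^X_t\xi,Z\rangle\ne0 .$$

*Proof.* By translation invariance, the distribution has the form $Z\mapsto c\cdot\int Z$. Pullback by $z\mapsto e^tz$ multiplies the integral of a function by $e^{-dt}$, and that of a vector field by $e^{-(d+1)t}$. Hence $c=0$.

For the second statement, apply the first in a ball inside $W$ that meets the support. Then cut off the relevant affine vector field outside a neighbourhood of $\operatorname{supp}Z$. ∎

## 3. Finite support

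**Proof of (1)⇒(2).** Let $\operatorname{supp}\xi=\{x_1,\dots,x_N\}$; the case $\xi=0$ is trivial. Let $k_j$ be the exact order of $\xi$ at $x_j$, and put $k=\max k_j$. Choose disjoint charts $W_j\cong\mathbb R^d$ centred at the $x_j$. Let $P_j$ be the manifold of polynomials of degree exactly $k_j$ with coefficients in the dual of the fibre of $\mathfrak a$. Define
$$\iota:\prod_j(W_j\times P_j)\to\mathfrak a^*,\qquad \iota(y,p)=\sum_jp_j(\partial)\delta_{y_j}.$$

*The map $\iota$ is a smooth immersion.* Taylor's formula, applied uniformly on bounded subsets of $\mathfrak a$, shows that each map $y\mapsto\partial^\alpha\delta_y$ is smooth for the strong topology. Hence $\iota$ is smooth, with differential
$$(\dot y,\dot p)\mapsto\sum_j\bigl(\dot p_j(\partial)-(\dot y_j\cdot\partial)\,p_j(\partial)\bigr)\delta_{y_j}.$$
If this vanishes, the terms of degree $k_j+1$ give $\dot y_j=0$. Then $\dot p_j=0$ as well.

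*It is an embedding whose image contains a neighbourhood of $\xi$ in $\mathcal O$.* Let a net $\eta_\alpha$ in $\mathcal O\cup\operatorname{im}\iota$ converge weak* to $\iota(y,p)$. Each $\eta_\alpha$ has exactly $N$ support points, and its orders are a permutation of $(k_j)$. Every neighbourhood of $y_j$ eventually meets $\operatorname{supp}\eta_\alpha$. So eventually there is exactly one support point in each $W_j$, and it converges to $y_j$.

Test against sections supported in $W_j$ that are polynomials of degree at most $k$ near $y_j$. This determines the coefficients of $\eta_\alpha$ through an invertible linear system depending continuously on the support point. Hence the coefficients converge, and the order at the $j$th point is eventually at least $k_j$. The sum of the orders is fixed, so equality holds. Thus eventually $\eta_\alpha=\iota(y_\alpha,p_\alpha)$, and $(y_\alpha,p_\alpha)\to(y,p)$.

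*The orbit is a submanifold in these coordinates.* The germ of any translation of $W_j$ is realized by a diffeomorphism compactly supported in $W_j$. Therefore
$$\iota^{-1}(\mathcal O)=\Bigl(\prod_jW_j\Bigr)\times A,\qquad A=\{p:\iota(0,p)\in\mathcal O\}.$$
Let $\mathcal J$ be the group of $(k+1)$-jets at $0$ of pairs $(\phi,h)$, where $\phi$ is a local diffeomorphism fixing $0$. The real algebraic group $\mathcal K=S_N\ltimes\mathcal J^N$ acts algebraically on the finite-dimensional space of distributions of order at most $k$ supported in $\{x_1,\dots,x_N\}$.

The orbit $\mathcal K\xi$ is semialgebraic. It is therefore locally closed near some point, and by homogeneity near every point. So it is an embedded submanifold, and the orbits of the identity component $\mathcal K^0$ are open in it.

We have $A\subset\mathcal K\xi$. Moreover, $A$ is $\mathcal K^0$-invariant: this group is generated by exponentials, and each exponential is realized in $G$ by cutting off its generator. Hence $A$ is open in $\mathcal K\xi$, and so is an embedded submanifold.

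This argument applies at every point of $\mathcal O$. In each resulting chart, finitely many evaluations serve as local coordinates. Consequently the charts are compatible, and a map into $\mathcal O$ is smooth as soon as all its evaluations are smooth. By (2.1), the action is smooth.

Finally, $T_\xi\mathcal O$ is spanned by the translations and the infinitesimal action of $\mathcal K$, and both are realized by $\mathfrak g$. Choose $Z_1,\dots,Z_n\in\mathfrak g$ giving a basis of $T_\xi\mathcal O$. Then $t\mapsto\exp(t_1Z_1)\cdots\exp(t_nZ_n)\xi$ is a local chart, which provides a smooth local section. ∎

**Proof of (2)⇒(3), (4), (5).** Local sections make the orbit map open. A locally compact subspace of a Hausdorff space is locally closed. The Lebesgue measure class on the second countable manifold $\mathcal O$ is quasi-invariant. ∎

## 4. A distribution cannot have too many symmetries

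Fix $\chi\in C_c^\infty(B_6)$ with $\chi=1$ on $B_5$. Put
$$X_0=\chi\,z\cdot\partial,\qquad X_i=\chi\,\partial_i\quad(1\le i\le d),$$
and let $F^i_t$ be the flow of $X_i$. Let $\Lambda=(4d)^{-1}\mathbb Z^d$, so that every point of $\mathbb R^d$ is within $1/8$ of $\Lambda$.

Given $k$ and a chart, write
$$\|\eta\|_R=\sup\{|\langle\eta,Z\rangle|:\operatorname{supp}Z\subset B_R,\ \|Z\|_{C^k}\le1\}.$$

**Lemma 2.** *Let $k\ge d+2$ and $m=k+1$. There do not exist charts $\kappa_n:\mathbb R^d\to M$, distributions $\eta_n\in\mathfrak a^*$, symmetries $\sigma_{n,i}\in G_{\eta_n}$ and positive numbers $\tau_{n,i}\to0$, for $0\le i\le d$, such that in the chart $\kappa_n$:*

*(i) $0<\|\eta_n\|_1\le\|\eta_n\|_2<\infty$;*

*(ii) $\sigma_{n,i}=\mathrm{id}+\tau_{n,i}X_i+o(\tau_{n,i})$ in $C^m(B_R)$, for every $R$.*

Step 1 below obtains flows by iterating maps close to the identity, a device familiar from the theory of non-discrete groups of diffeomorphisms [Na, Re]. Step 3 is an estimate of Lasota–Yorke type.

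*Proof.* Suppose such data exist, and normalize $\|\eta_n\|_1=1$. Let $\Gamma$ be the set of $\gamma\in\mathrm{Diff}_c(\mathbb R^d)$ for which some sequence $\sigma_n\in G_{\eta_n}$, read in $\kappa_n$, converges to $\gamma$ in $C^m$ on every ball. By the chain rule and the inverse function theorem, $\Gamma$ is a group.

**Step 1: $\Gamma$ contains all the flows $F^i_T$.** Fix $i$, $R$ and $T>0$. Write $\sigma=\sigma_{n,i}$, $\tau=\tau_{n,i}$ and $F=F^i$. By (ii), $e=\sigma F_{-\tau}$ equals $\mathrm{id}+o(\tau)$ in $C^m$ on every ball. Its conjugates $e_p=F_{-p\tau}\,e\,F_{p\tau}$ therefore satisfy
$$|e_p|_{m,R+1}\le\beta_n\tau\qquad(0\le p\tau\le T),$$
where $\beta_n\to0$.

Put $b_p=F_{-p\tau}\sigma^p$, so that $b_p=e_pb_{p-1}$. As long as $|b_{p-1}|_{m,R}\le1$, the chain rule gives
$$|b_p|_{m,R}\le|b_{p-1}|_{m,R}+C\beta_n\tau,$$
with $C$ depending only on $m$ and $d$. By induction, $|b_p|_{m,R}\le CT\beta_n$ for large $n$ and $p\tau\le T$. Thus $\sigma^{\lfloor T/\tau\rfloor}\to F_T$.

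It follows that, for $|x|\le2$ and $0<\theta\le1$, the group $\Gamma$ contains an element $\gamma_{x,\theta}$ equal to $z\mapsto x+\theta z$ on $B_3$.

**Step 2: a subsequence of $\eta_n$ tends weakly to zero on $B_2$.** Let $\sigma_n\to\gamma\in\Gamma$, and let $K\subset\gamma(B_1)$ be compact. For large $n$ we have $K\subset\phi_{\sigma_n}(B_1)$. So if $Z$ is supported in $K$, then $\sigma_n^*Z$ is supported in $B_1$.

Also $\sigma_n^*Z=(\gamma^{-1}\sigma_n)^*\gamma^*Z$, and $\gamma^{-1}\sigma_n\to\mathrm{id}$ in $C^{k+1}$. By (2.1), for large $n$ and all $Z$ supported in $K$,
$$|\langle\eta_n,Z\rangle|=|\langle\eta_n,\sigma_n^*Z\rangle|\le2\|\gamma^*Z\|_{C^k}.\tag{4.1}$$

Taking $\gamma=\gamma_{0,1/4}^{-1}$ and $K=\overline B_2$ shows that $\|\eta_n\|_2$ is bounded. Pass to a subsequence converging weakly on $B_2$ to a distribution $\eta$.

Fix $Z$ supported in $B_2$ and a small $t$, and take $\sigma_n\to F^i_t$. Then $\sigma_n^*Z\to(F^i_t)^*Z$ in $C^k$, with supports in $B_2$. Hence $\langle\eta,(F^i_t)^*Z\rangle=\langle\eta,Z\rangle$. Lemma 1 gives $\eta=0$.

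**Step 3: this contradicts $\|\eta_n\|_1=1$.** Choose $\omega\in C_c^\infty(B_{1/2})$ with $\sum_{a\in\Lambda}\omega(z-a)=1$. Fix $0<\theta<1$ and put $\omega_a(z)=\omega(z/\theta-a)$. Only $O(\theta^{-d})$ of these functions have support meeting $B_1$, and those are supported in $B_2$.

Let $Z$ be supported in $B_1$, with $\|Z\|_{C^k}\le1$. Let $P_a$ be its Taylor polynomial of degree $k-1$ at $\theta a$. Summing over the indices just described,
$$Z=\sum_a\omega_aP_a+\sum_a\omega_a(Z-P_a).$$
As $Z$ varies, the first sum stays in a bounded subset of a fixed finite-dimensional space. Its pairing with $\eta_n$ therefore tends to zero uniformly in $Z$.

The pullback of $\omega_a(Z-P_a)$ by $\gamma_{\theta a,\theta}$ is $\omega(z)\,(Z-P_a)(\theta a+\theta z)$, with the vector field component multiplied by $\theta^{-1}$. By Taylor's theorem, its $C^k$ norm is $O(\theta^{k-1})$. Apply (4.1) to these finitely many terms, take the supremum over $Z$, and let $n\to\infty$. This gives
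$$1\le C\theta^{k-1-d},$$
with $C$ independent of $\theta$. For small $\theta$ this is false. ∎

## 5. Most rough perturbations cannot be imitated smoothly

Suppose that $\operatorname{supp}\xi$ has an accumulation point, and fix a chart $\mathbb R^d\subset M$ centred there. Call a set $\mathcal C\subset G$ *$s$-bounded* if
$$\sup_{c\in\mathcal C}\bigl(|c|_{s,9}+|c^{-1}|_{s,9}\bigr)<\infty .$$

**Proposition 3.** *There is an open identity neighbourhood $U_0\subset G$ such that, for every $r\ge1$, there is an $s$ with the following property. For every $s$-bounded $\mathcal C\subset U_0$ and every $\delta>0$, there is a nonempty finite family $(\phi_t)_{t\in I}$ of diffeomorphisms supported in $B_5$ with $\|\phi_t-\mathrm{id}\|_{C^r}\le\delta$ and*
$$\#\{t\in I:\ \phi_t\,c\,\xi\in\mathcal C\xi\}\le\tfrac12\#I\qquad\text{for every }c\in\mathcal C.\tag{5.1}$$

*Proof.* We always require $|c|_{1,9},|c^{-1}|_{1,9}<1/10$ for $c\in U_0$. Then $\phi_c$ changes distances in $B_9$ by a factor between $0.9$ and $1.1$.

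Put $\Sigma=\operatorname{supp}\xi\cap B_1$. We distinguish two cases, according to whether small symmetries of $\xi$ can move points of $\Sigma$.

### Case I: for some $\beta>0$, every $\sigma\in G_\xi$ with $|\sigma|_{1,2}\le\beta$ fixes $\Sigma$ pointwise

Shrink $U_0$, independently of $r$, and decrease $\delta$, so that $|c'^{-1}\phi c|_{1,2}\le\beta$ whenever $c,c'\in U_0$ and $\|\phi-\mathrm{id}\|_{C^1}\le\delta$. For such elements,
$$\phi\,c\,\xi=c'\xi\quad\Longrightarrow\quad\phi\circ\phi_c=\phi_{c'}\ \text{ on }\Sigma.\tag{5.2}$$

Put $s=r+2$. Let $\nu$ be the dimension of the space of polynomials of degree at most $r+1$ on $\mathbb R^d$. Choose $L$ with $7^\nu2^{-L}\le1/2$.

Choose nonzero points $x_1,\dots,x_L\in\Sigma$ with $|x_{j+1}|\le|x_j|/2$, and put $\varepsilon_j=|x_j|/100$. We may take $\varepsilon_1$ as small as we wish. For $t_{j,a}\in\{0,1\}$ define
$$\phi_t(x)=x+\sum_{j=1}^L\ \sum_{a\in\varepsilon_j\Lambda\cap B_2}t_{j,a}\,\varepsilon_j^{r+1}\,\chi\!\Bigl(\frac{x-a}{\varepsilon_j}\Bigr)\,\mathbf e_1 .$$
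At each scale the supports have bounded overlap. Hence $\|\phi_t-\mathrm{id}\|_{C^r}=O(\varepsilon_1)$, and $\phi_t$ is a diffeomorphism when $\varepsilon_1$ is small.

Fix $c\in\mathcal C$ and put $y_j=\phi_c(x_j)$. Then $|y_l-y_j|\ge45\varepsilon_j$ for $l\neq j$. Choose $a_j\in\varepsilon_j\Lambda$ within $\varepsilon_j/8$ of $y_j$. The bump indexed by $(j,a_j)$ equals $1$ at $y_j$ and vanishes at every other $y_l$.

Freeze all parameters except $t_j:=t_{j,a_j}$, $1\le j\le L$. The first coordinate of $\phi_t(y_j)$ is then $b_j+\varepsilon_j^{r+1}t_j$, with $b_j$ fixed.

Suppose $\phi_tc\xi=c'\xi$ with $c'\in\mathcal C$. Apply (5.2) and expand $\phi_{c'}$ at $0$. This gives a polynomial $P$ of degree at most $r+1$ with
$$b_j+\varepsilon_j^{r+1}t_j=P(x_j)+O(\varepsilon_j^{r+2})\qquad(1\le j\le L).$$
The implied constant is uniform over $\mathcal C$. For small $\varepsilon_1$, the vector $(t_j)\in\{0,1\}^L$ therefore lies within sup-distance $1/4$ of a fixed affine subspace of $\mathbb R^L$ of dimension at most $\nu$.

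At most $7^\nu$ vertices of the cube have this property. Indeed, their approximating points in the subspace have mutual distances between $1/2$ and $3/2$. The open balls of radius $1/4$ about these points are disjoint and lie in a ball of radius $7/4$, and we compare volumes in the subspace.

The bound holds for every value of the frozen parameters. This proves (5.1).

### Case II: for every $\beta>0$, some $\sigma\in G_\xi$ with $|\sigma|_{1,2}\le\beta$ moves a point of $\Sigma$

Choose $k\ge d+2$ such that $\xi$ has order at most $k$ on $B_9$. Put
$$m=k+1,\qquad s=m+2r+6,\qquad L=s\nu+1,$$
where now $\nu$ is the dimension of the space of $(s-1)$-jets at a point of maps $\mathbb R^d\to\mathbb R^{d+1}$.

*Clusters in the support.* Let $\sigma$ move $x_1\in\Sigma$. Put $x_{j+1}=\phi_\sigma(x_j)$ and $u_j=x_{j+1}-x_j$. While the points remain in $B_2$,
$$|u_j|\le\beta,\qquad|u_{j+1}-u_j|\le\beta|u_j|.$$
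For small $\beta$ it follows that $x_1,\dots,x_L\in\operatorname{supp}\xi\cap B_2$, and that $|u_j-u_1|\le|u_1|/2$ for $j<L$.

Define $\varepsilon>0$ by $\sqrt\varepsilon=|u_1|/4$. For every $c\in U_0$, the points $y_j=\phi_c(x_j)$ lie in $\operatorname{supp}(c\xi)\cap B_3$ and satisfy
$$\sqrt\varepsilon\le|y_j-y_l|\le7L\sqrt\varepsilon\qquad(j\ne l).\tag{5.3}$$
Letting $\beta\to0$ gives such clusters along a sequence $\varepsilon\to0$.

*The family.* Let $T=\varepsilon^{r+1}\mathbb Z\cap[0,\varepsilon^r]$, so that $\#T>1/\varepsilon$. Let $E=(\varepsilon\Lambda\cap B_4)\times\{0,\dots,d\}$. For $t\in I=T^E$ put
$$\phi_t(x)=x+\sum_{(a,i)\in E}t_{a,i}\,\varepsilon\,X_i\!\Bigl(\frac{x-a}{\varepsilon}\Bigr).$$
By bounded overlap, $\|\phi_t-\mathrm{id}\|_{C^r}=O(\varepsilon)$. We claim that (5.1) holds for all sufficiently small $\varepsilon$ in our sequence.

Suppose not. Along a subsequence there are then $c=c_\varepsilon\in\mathcal C$ such that, with $\eta=c\xi$, more than half of the parameters $t$ satisfy $\phi_t\eta\in\mathcal C\xi$. For each such $t$ choose $v_t\in\mathcal C\mathcal C^{-1}$ with
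$$v_t\phi_t\in G_\eta .$$
The maps $v_t^{\pm1}$ are bounded in $C^s(B_8)$, uniformly in $t$ and $\varepsilon$.

*Counting.* Partition the possible $(s-1)$-jets of $v_t$ at $y_1$ into $O(\varepsilon^{-s\nu})$ cubes of side $\varepsilon^s$. Some cube corresponds to a set $S\subset T^E$ of density at least $c_0\varepsilon^{s\nu}$, where $c_0>0$ is independent of $\varepsilon$.

For $t,t'\in S$, Taylor's theorem on the ball $B(y_1,8L\sqrt\varepsilon)$ gives
$$\|v_t-v_{t'}\|_{C^m}=O(\varepsilon^{(s-m)/2})=O(\varepsilon^{r+3}).$$
Since $v_{t'}^{-1}$ is bounded in $C^{m+1}$, on the same ball we have
$$v_{t'}^{-1}v_t=\mathrm{id}+O(\varepsilon^{r+3})\quad\text{in }C^m.\tag{5.4}$$

By (5.3), the blocks $E_j=\{(a,i)\in E:|a-y_j|<\sqrt\varepsilon/2\}$ are disjoint. Let $S_j$ be the projection of $S$ to $T^{E_j}$. For small $\varepsilon$,
$$\prod_{j=1}^L\operatorname{density}(S_j)\ge c_0\varepsilon^{s\nu}>\varepsilon^L>(\#T)^{-L}.$$
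So some $S_j$ has density greater than $1/\#T$. For each coordinate of $T^{E_j}$, this set must then contain two elements that differ in that coordinate only.

*Producing symmetries.* Choose $a\in\varepsilon\Lambda$ within $\varepsilon/8$ of $y_j$, and use the chart $\kappa(z)=a+\varepsilon z$. For each $i\in\{0,\dots,d\}$ we obtain $t,t'\in S$ that agree on $E_j$, except that
$$\tau:=t_{a,i}-t'_{a,i}\in[\varepsilon^{r+1},\varepsilon^r].$$
Put $w=v_{t'}^{-1}v_t$ and
$$\sigma=(v_{t'}\phi_{t'})^{-1}(v_t\phi_t)=\phi_{t'}^{-1}\,w\,\phi_t\in G_\eta .$$
Fix $R$. For small $\varepsilon$, the following hold in the chart $\kappa$.

- On $B_R$ we have $\phi_t=\phi_{t'}+\tau X_i$, because only bumps from $E_j$ meet this ball.
- The maps $\phi_t$ and $\phi_{t'}^{\pm1}$ equal $\mathrm{id}+O(\varepsilon^r)$ in $C^{m+1}(\mathbb R^d)$.
- Rescaling (5.4) loses at most one factor $\varepsilon$. Hence $w=\mathrm{id}+O(\varepsilon^{r+2})=\mathrm{id}+O(\varepsilon\tau)$ in $C^m(B_{R+1})$.

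Thus $w\phi_t=\phi_{t'}+u$, where $u=\tau X_i+O(\varepsilon\tau)$ in $C^m(B_R)$. Writing $\phi_{t'}^{-1}=\mathrm{id}+b$, we obtain
$$\sigma=\mathrm{id}+u+\bigl(b\circ(\phi_{t'}+u)-b\circ\phi_{t'}\bigr).$$
The last term is $O(\|b\|_{C^{m+1}}\|u\|_{C^m})=O(\varepsilon^r\tau)$. Therefore
$$\sigma=\mathrm{id}+\tau X_i+O(\varepsilon\tau)\quad\text{in }C^m(B_R).$$

Finally, $\eta$ has order at most $k$ on $\kappa(B_2)$, and its support contains $y_j\in\kappa(B_1)$. As $\varepsilon\to0$, these data contradict Lemma 2. ∎

## 6. Infinite support

We complete the proof of Theorem A by showing that (3), (4) and (5) all fail when $\operatorname{supp}\xi$ is infinite.

Let $(K_n)$ be an exhaustion of $M$ by compact sets. Let $G_n\subset G$ be the subgroup of elements supported in $K_n$. The induced topology on $G_n$ is the $C^\infty$ topology, $G_n$ is Polish, and $G=\bigcup_n G_n$.

A countable dense subset of $\mathfrak a$ defines an injection $\mathfrak a^*\to\mathbb R^{\mathbb N}$. Through it, the Polish space $Y_n=G_n/(G_n\cap G_\xi)$ maps continuously and injectively into $\mathbb R^{\mathbb N}$. By the Lusin–Souslin theorem [Ke, 15.1], Borel subsets of $Y_n$ correspond to measurable subsets of $\mathfrak a^*$. In particular, $G_n\xi$ and $\mathcal O$ are measurable.

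### 6.1. Noncompact support

Choose an infinite, locally finite family of disjoint, relatively compact coordinate balls $W_j$, each meeting $\operatorname{supp}\xi$. Let $V_j$ and $Z_j$ be the vector field and the section given by Lemma 1 in $W_j$. Choose $g_j$ in the flow of $V_j$ with
$$c_j:=|\langle g_j\xi-\xi,Z_j\rangle|>0 .$$
Note that a sequence of distributions tends strongly to zero if its supports eventually miss every compact set.

**(3) fails.** Put $U=\{g:|\langle g\xi-\xi,Z_j\rangle|<c_j\text{ for all }j\}$. The $j$th condition holds when $g$ is close enough to the identity on $\overline W_j$ in finitely many derivatives. So $U$ is an identity neighbourhood. But $g_j\xi\to\xi$, while $g_j\xi\notin U\xi$.

**(4) fails.** The distribution $\eta_n=\xi+\sum_{j\ge n}(g_j\xi-\xi)$ is the limit of $g_n\cdots g_l\xi$ as $l\to\infty$. It is not in $\mathcal O$, because $\eta_n-\xi$ has noncompact support. Since $\eta_n\to\xi$, the orbit is not open in its closure.

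**(5) fails.** Suppose a measure as in (5) exists. For some $n$, the measurable set $A=\{\eta\in\mathcal O:\operatorname{supp}(\eta-\xi)\subset K_n\}$ has positive measure. Choose $W_j$ disjoint from $K_n$. On $\mathrm{Fl}^{V_j}_tA$, evaluation at $Z_j$ has the constant value $\langle\mathrm{Fl}^{V_j}_t\xi,Z_j\rangle$. These values are distinct for distinct small $t$. We obtain uncountably many disjoint sets of positive measure, contradicting $\sigma$-finiteness.

### 6.2. Compact infinite support

The support now has an accumulation point, so Proposition 3 applies. We may assume $\overline B_9\subset K_1$. Define $C^l$ norms on $\mathfrak a$ using a Riemannian metric. Choose $k$ so that $\xi$, and hence each element of $\mathcal O$, is continuous for the $C^k$ norm.

Let $\mathcal B$ be the Banach dual of $(\mathfrak a,\|\cdot\|_{C^{k+1}})$. Its inclusion in $\mathfrak a^*$ is continuous for every admissible topology. By (2.1), for $g\in G_n$ near the identity in $C^{k+1}$,
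$$\|g^*Z-Z\|_{C^k}\le C\operatorname{dist}_{C^{k+1}}(g,1)\,\|Z\|_{C^{k+1}}.$$
Consequently, for $\eta\in\mathcal O$,
$$\|g\eta-\eta\|_{\mathcal B}\le C_{\eta,n}\operatorname{dist}_{C^{k+1}}(g,1).\tag{6.1}$$
Also, $G_n$ acts on $\mathcal B$ by locally uniformly bounded operators. So its action on $(\mathcal O,\|\cdot\|_{\mathcal B})$ is jointly continuous.

**(3) fails.** Apply Proposition 3 with $r=k+1$, with $c=1$, and with the identity neighbourhood
$$\mathcal C=\{g\in U_0:|g|_{s,9}+|g^{-1}|_{s,9}<1\}.$$
Let $\delta\to0$ and use (6.1). We obtain $\phi_l\in G_1$ with
$$\phi_l\xi\to\xi\ \text{ in }\mathcal B,\qquad\phi_l\xi\notin\mathcal C\xi.\tag{6.2}$$
So the orbit map is not open for any admissible topology.

**(4) fails.** We use Effros's theorem in the form [vM, Theorem 1.1]: if a Polish group acts continuously and transitively on a separable metrizable space that is nonmeagre in itself, then its orbit maps are open.

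If $\mathcal O$ were locally closed in $\mathfrak a^*$, it would be locally closed in $\mathcal B$. It would then be a Baire space in the norm topology. So some $G_n\xi$ would be nonmeagre in $\mathcal O$, and hence in itself. This set is separable, being a continuous image of $G_n$. By Effros's theorem, $(\mathcal C\cap G_n)\xi$ would be a neighbourhood of $\xi$ in $G_n\xi$. This contradicts (6.2).

**(5) fails.** Suppose a measure as in (5) exists. Replace it by an equivalent finite measure, and restrict to a set $G_n\xi$ of positive measure. We obtain a nonzero finite $G_n$-quasi-invariant Borel measure $\mu$ on $Y_n$.

Push $\mu$ forward along a Borel section $Y_n\to G_n$ [Ke, 12.17]. By inner regularity, some translate $g_0(U_0\cap G_n)$ contains a compact set of positive measure. Translating back gives a compact set $\mathcal C\subset U_0\cap G_n$ such that $A=\mathcal C\xi$ satisfies $\mu(A)>0$. Being compact, $\mathcal C$ is $s$-bounded for every $s$.

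We need the standard fact that
$$\mu(gA\,\triangle\,A)\to0\qquad\text{as }g\to1\text{ in }G_n.\tag{6.3}$$
Here is a proof. By Fubini's theorem, $g\mapsto gA$ is a Borel map into the separable measure algebra of $\mu$. Its restriction to some comeagre set $\Omega\subset G_n$ is therefore continuous [Ke, 8.38]. Given $g_l\to1$, choose $g\in\Omega\cap\bigcap_l\Omega g_l^{-1}$. Then $\mu(gg_lA\,\triangle\,gA)\to0$. Quasi-invariance under $g$ gives (6.3).

By (6.3), there are $r$ and $\delta$ such that
$$\mu(A\cap\phi^{-1}A)\ge\tfrac34\mu(A)$$
for all $\phi$ supported in $B_5$ with $\|\phi-\mathrm{id}\|_{C^r}\le\delta$. Take the family given by Proposition 3 for $r$, $\mathcal C$ and $\delta$. Averaging and using (5.1), we get
$$\tfrac34\mu(A)\le\int_A\frac{\#\{t:\phi_t\eta\in A\}}{\#I}\,d\mu(\eta)\le\tfrac12\mu(A).$$
This contradiction completes the proof of Theorem A. ∎

## 7. Quantization

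**Proof of Theorem B.** The statements for infinite support are Theorem A, applied to $(0,\rho)\in\mathfrak g^*$ and to $\rho\in\mathfrak n^*$.

Now let $\rho$ have finite support. By Section 3, $Q$ is an embedded finite-dimensional manifold. The vector fields $X_Q$ induced by $X\in\mathfrak X_c(M)$ span its tangent spaces. The differentials of the functions $F_f(q)=\langle q,f\rangle$ span its cotangent spaces. We have $X_QF_f=F_{Xf}$, and hence $[X_Q,Y_Q]=[X,Y]_Q$.

**(a)** For $p\in T_q^*Q$ define
$$(\phi,f)\,p=(\phi^{-1})^*p-dF_f|_{\phi q},\qquad \langle J(p),(X,a)\rangle=p(X_Q(q))+F_a(q).$$
By the spanning properties, this action is transitive and infinitesimally transitive, and $J$ is injective. Moreover,
$$\langle J((\phi,f)p),(X,a)\rangle=p\bigl((\phi^*X)_Q(q)\bigr)+\langle q,(a-Xf)\circ\phi\rangle .$$
So $J$ is equivariant. It maps the zero covector at $\rho$ to $(0,\rho)$, and is therefore a bijection onto the coadjoint orbit $\mathcal O$ of $(0,\rho)$.

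By Theorem A, $\mathcal O$ is smoothly embedded. The map $J:T^*Q\to\mathcal O$ is smooth because its evaluations are smooth. It is a submersion by equivariance.

On the generators of $(X,a)$ and $(Y,b)$, the canonical symplectic form of $T^*Q$ takes the value
$$-p([X_Q,Y_Q])-X_QF_b+Y_QF_a=\bigl\langle J(p),(-[X,Y],\,-Xb+Ya)\bigr\rangle .$$
The left side is the usual computation in cotangent coordinates [GS, Appendix B]. The right side is $\langle J(p),[(X,a),(Y,b)]\rangle$. Thus $J$ pulls the Kirillov–Kostant–Souriau form back to the canonical form. In particular $J$ is an immersion, and hence a symplectomorphism.

**(b)** The subalgebra $\mathfrak h=\{(X,a):X_Q(\rho)=0\}$ has codimension $\dim Q=\frac12\dim\mathcal O$. The last formula shows that $(0,\rho)$ vanishes on $[\mathfrak h,\mathfrak h]$. The stabilizer of $(0,\rho)$ lies in $H$, so it preserves $\mathfrak h$.

Local sections of $\mathcal D\to Q$ trivialize the Hermitian bundle $\mathcal V_\lambda=\mathcal D\times_{\mathcal D_\rho}V_\lambda$, with locally constant transition functions. So this bundle is flat, and flows act on it by parallel transport.

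The induced representation is built from functions $\Psi:G\to V_\lambda$ satisfying $\Psi(gh)=(e_\rho\otimes\lambda)(h)^{-1}\Psi(g)$ for $h\in H$. Restriction to $\mathcal D$ identifies them with sections of $\mathcal V_\lambda$. The Radon–Nikodym factor in the induction amounts to tensoring with half-densities on $Q$. Since
$$(\phi,f)^{-1}(\theta,0)=(\phi^{-1}\theta,0)(\mathrm{id},-f\circ\theta),$$
the representation acts on square-integrable $\mathcal V_\lambda$-valued half-densities by
$$\pi_{\rho,\lambda}(\phi,f)\psi=e^{-2\pi iF_f}\,\phi_*\psi .$$

Trivialize the half-densities using a smooth positive density. On smooth compactly supported sections,
$$d\pi_{\rho,\lambda}(X,f)=-2\pi i\Bigl(F_f-\frac{i}{2\pi}\bigl(\nabla_{X_Q}+\tfrac12\operatorname{div}X_Q\bigr)\Bigr).$$
The operator in the outer parentheses is the geometric quantization of the Hamiltonian $p\mapsto\langle J(p),(X,f)\rangle$.

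**(c)** Countably many functions $F_f$ separate the points of $\mathfrak n^*$. They therefore generate the Borel $\sigma$-algebra of $Q\cup Q'$, for any two orbits of finitely supported distributions. So an intertwiner commutes with multiplication by every bounded Borel function on $Q\cup Q'$. If $Q\ne Q'$, the indicator function of $Q$ shows that the intertwiner is zero.

If $Q=Q'$, the intertwiner is a bounded measurable field of operators $\mathcal V_\lambda\to\mathcal V_{\lambda'}$. It commutes with all flows. In flat trivializations, its matrix coefficients are therefore annihilated, as distributions, by all $X_Q$. Hence it agrees almost everywhere with a parallel field. By continuity this field is $\mathcal D$-equivariant everywhere, so it is determined by its value at $\rho$, which intertwines $\lambda$ and $\lambda'$. Conversely, every intertwiner of $\lambda$ and $\lambda'$ defines such a field. ∎

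**Corollary 4 (the conjecture of [GS, Section 4]).** *Let $\Gamma_N$ be the manifold of $N$-point subsets of $M$. For every admissible topology, the map*
$$T^*\Gamma_N\to\mathfrak g^*,\qquad\{\eta_{x_1},\dots,\eta_{x_N}\}\mapsto\sum_j(\eta_{x_j},\delta_{x_j}),$$
*is a smooth embedding and a symplectomorphism onto a coadjoint orbit. Kirillov's induction on this orbit gives the $N$-particle representations on equivariant wave functions, including those with Bose, Fermi, para- and anyonic statistics.*

*Proof.* Take $\rho=\sum_j\delta_{x_j}$. Then $Q=\Gamma_N$, and $J$ is the displayed map.

The representations in question [GMS; GoS, Section 3.1] act on wave functions on a regular covering $\widetilde\Gamma\to\Gamma_N$. The action of $\mathcal D$ lifts continuously to $\widetilde\Gamma$ and commutes with the deck group $\Delta$. The wave functions transform under a unitary representation of $\Delta$. Here $\Delta=S_N$ for the covering by ordered configurations, and $\Delta$ is the braid group for the universal covering when $M=\mathbb R^2$.

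The stabilizer $\mathcal D_\rho$ acts on the fibre over $\rho$ through a homomorphism $\pi_0(\mathcal D_\rho)\to\Delta$. Let $\lambda$ be the pullback of the given representation of $\Delta$. The flat bundle associated with the covering is then $\mathcal D$-equivariantly isomorphic to $\mathcal V_\lambda$. So the representation is $\pi_{\rho,\lambda}$. ∎

Finally, let $\pi$ be any continuous unitary representation of $G$ on a separable Hilbert space. By the Bochner–Minlos theorem [GV, Chapter IV], there is a unique projection-valued measure $\mathsf E$ on $\mathfrak n^*$ with
$$\pi(\mathrm{id},f)=\int e^{-2\pi i\langle\rho,f\rangle}\,d\mathsf E(\rho).$$

**Corollary 5.** *An orbit $Q=\mathcal D\rho$ satisfies $\mathsf E(Q)\neq0$ for some such representation if and only if $\rho$ has finite support.*

*Proof.* Uniqueness of $\mathsf E$ gives $\pi(\phi,0)\mathsf E(A)\pi(\phi,0)^{-1}=\mathsf E(\phi A)$. So a finite measure with the same null sets as $\mathsf E$ is quasi-invariant. The orbit $Q$ is measurable by Section 6. If $\mathsf E(Q)\ne0$, restrict this measure to $Q$ and apply Theorem A. For the converse, take $\pi=\pi_{\rho,1}$. ∎
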